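\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}

\begin{document}
\title[Hilbert series of $5$-dimensional AS-regular domains]
{A complete list of Hilbert series of $5$-dimensional noetherian AS-regular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first step in classifying the AS-regular algebras of a given dimension is to find their Hilbert series. We carry out this step for $5$-dimensional noetherian AS-regular domains generated in degree $1$: exactly seven series occur. Consequently, such an algebra has Gelfand-Kirillov dimension $5$, at most five generators, and the Hilbert series of a weighted polynomial ring. The noetherian hypothesis may be replaced by graded coherence, or by the assumption that the Gelfand-Kirillov dimension is at least $4$.
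\end{abstract}
\maketitle

\section{Introduction}
Artin-Schelter regular (AS-regular) algebras \cite{AS} are the homogeneous coordinate rings of noncommutative projective spaces, and their classification is a basic problem of noncommutative algebraic geometry. The problem has a numerical part, which asks for the possible Hilbert series, and an algebraic part, which asks for the algebras with each series. In dimension $3$, Artin-Schelter \cite{AS} found two series, and Artin-Tate-Van den Bergh \cite{ATV1} described the algebras geometrically. The explicit list of the quadratic ones up to isomorphism was completed by Matsuno \cite{Ma}.

In higher dimensions, even the numerical part is open. For a $d$-dimensional AS-regular algebra $A$ generated in degree $1$, the following questions are standard (see \cite[Introduction]{FV}):
\begin{enumerate}[{\rm (1)}]
\item Is the Gelfand-Kirillov dimension of $A$ equal to $d$?
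\item Is $A$ generated by at most $d$ elements (\cite[Question 1.6]{LPWZ})?
\item Is the Hilbert series of $A$ that of a weighted polynomial ring (\cite[Remark 3, p.~135]{PP})?
\item How large can the Gorenstein parameter of $A$ be?
\end{enumerate}

For $d=4$, Lu-Palmieri-Wu-Zhang \cite{LPWZ} answered these questions for noetherian algebras by showing that there are three series. For $d=5$, Fl{\o}ystad-Vatne \cite{FV} treated domains with \emph{two} generators, under a lower bound on the growth. They found three series, one of which does not come from a graded Lie algebra generated in degree $1$. Zhou-Lu \cite{ZL} classified the $\mathbb{Z}^2$-graded algebras of this kind, and Elle \cite{El} classified the relation types of $5$-dimensional iterated Ore extensions with three or four generators. Kabbaj \cite{Ka} bounded the growth and the number of generators under a monotonicity hypothesis on the minimal resolution. As far as we know, no bound on the number of generators was available for general $5$-dimensional noetherian AS-regular domains.

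We answer all four questions for such domains.

\begin{thm}[{\rm Theorem \ref{main}}]\label{intro}
Let $A$ be a $5$-dimensional AS-regular domain generated in degree $1$ over an algebraically closed field. Assume that $A$ is graded right coherent {\rm (}for example, right noetherian{\rm )}, or that $\GK A\geq4$. Then $H_A(t)=\prod_{i=1}^5(1-t^{a_i})^{-1}$, where $(a_1,\dots,a_5)$ is one of
\begin{gather*}
(1,1,1,1,1),\quad(1,1,1,1,2),\quad(1,1,1,2,2),\quad(1,1,1,2,3),\\
(1,1,2,3,3),\quad(1,1,2,3,4),\quad(1,1,2,3,5).
\end{gather*}
All seven series occur. In particular, $\GK A=5$, $\dim_kA_1\leq5$, and the Gorenstein parameter of $A$ is at most $12$.
\end{thm}

We start, as in \cite{LPWZ} and \cite{FV}, from the linear equations which the pole of $H_A(t)$ at $t=1$ imposes on the Betti numbers. Following \cite{FV}, we also compare the numbers of relations and syzygies of low degree. With two generators, the first relation already spans the module of relations over the quotient division ring. With more generators, there may be many relations of low degree which span only a proper subspace, and then this comparison is too weak. We measure the defect by a sequence of integers $\de_j$. Our main tool is an inequality of Golod-Shafarevich type \cite{GS} in which the relations of low degree are counted by their rank instead of their number (Proposition \ref{GSrank}). It shows that a defect which persists to degree $3$ requires more relations of higher degree than the linear equations allow.

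The paper is organized as follows. In Section 2, we recall the facts that we need and fix notation. In Section 3, we introduce the integers $\de_j$ and prove three inequalities for them. In Section 4, we show that a coherent AS-regular domain of any dimension $d\geq4$ cannot have Gelfand-Kirillov dimension $3$ (Theorem \ref{notthree}). Finally, in Section 5, we obtain the list of Hilbert series (Theorem \ref{main}, Table 1) and, as an application, restrict the degrees of the relations.

\section{Preliminaries}
Throughout, $k$ is an algebraically closed field of any characteristic. Every algebra $A$ is connected graded and finitely generated in degree $1$. Modules are graded right modules unless stated otherwise, and $\Hom$ and $\Ext$ include maps of all degrees. We write $H_M(t)=\sum_j(\dim_kM_j)t^j$, $h_j=\dim_kA_j$ and $n=h_1$. We call $A$ \emph{coherent} if every finitely generated graded right ideal is finitely presented. In this case, the finitely presented modules are closed under kernels and cokernels.

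\subsection{AS-regular algebras}
\begin{defin}[\cite{AS}]
An algebra $A$ is a \emph{$d$-dimensional AS-regular algebra} if
\begin{enumerate}[(i)]
\item $\gldim A=d<\infty$,
\item $\GK A<\infty$,
\item $\Ext^i_A(k,A)=0$ for $i\neq d$, and $\Ext^d_A(k,A)\cong k(l)$ for some $l$.
\end{enumerate}
The integer $l$ is the \emph{Gorenstein parameter} of $A$.
\end{defin}

\begin{lem}[{\cite[Propositions 2.14, 2.21]{ATV2}, \cite[Corollary 2.2, Proposition 3.1]{SZ}}]\label{basic}
Let $A$ be a $d$-dimensional AS-regular algebra.
\begin{enumerate}[{\rm (1)}]
\item The terms of the minimal free resolution $F_\bullet$ of $k$ are finitely generated, and $\Hom_A(F_{d-\bullet},A)(-l)$ is the minimal free resolution of the left module $k$.
\item $H_A(t)=1/p(t)$, where $p\in\mathbb{Z}[t]$ has degree $l\geq d$ and all its zeros are roots of unity.
\item $\GK A$ is the multiplicity of $1$ as a zero of $p$.
\end{enumerate}
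\end{lem}

\subsection{Domains}
A domain $A$ of finite Gelfand-Kirillov dimension contains no free algebra on two generators, so it is a left and right Ore domain. Its quotient division ring $Q$ is flat over $A$. The \emph{rank} of a module $M$ is $\dim_Q(M\otimes_AQ)$, and the rank of a homomorphism is that of its image. A homomorphism between finitely generated free modules and its dual have the same rank.

We use the following classical lemma of Hopf.

\begin{lem}\label{hopf}
Let $U,V,W$ be finite dimensional vector spaces with $U,V\neq0$. Let $U\times V\to W$ be a bilinear map such that $uv\neq0$ whenever $u\neq0$ and $v\neq0$. Then $\dim W\geq\dim U+\dim V-1$.
\end{lem}
\begin{proof}
The projectivized kernel of $U\otimes V\to W$ misses the Segre variety, which has dimension $\dim U+\dim V-2$.
\end{proof}

\subsection{Numerical data in dimension five}\label{data}
Let $A$ be a $5$-dimensional AS-regular domain. Then $n\geq2$. By Lemma \ref{basic}, the minimal resolution of $k$ is
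$$
0\to F_5\xrightarrow{d_5}F_4\xrightarrow{d_4}F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}A\to k\to0,
$$
where $F_1=A(-1)^n$, $F_4=A(1-l)^n$, $F_5=A(-l)$ and
$$
F_2=\bigoplus_jA(-j)^{b_j},\qquad F_3=\bigoplus_jA(j-l)^{b_j}.
$$
Here $b_j$ is the number of minimal relations of degree $j$. We set
$$N:=l-1\geq4.$$
The generators of $F_i$ have degree at least $i$, so $b_j=0$ unless $2\leq j\leq N-2$. Let $F_i^{\leq j}$ be the free summand of $F_i$ generated by the elements of degree at most $j$, and let $f_i(j)$ be its rank.

We have $t^lp(t^{-1})=-p(t)$, so
$$q(t):=\frac{p(t)}{1-t}=\sum_{j=0}^Nq_jt^j$$
is a polynomial with $q_j=q_{N-j}$. In particular, $q$ vanishes to even order at $1$, and $\GK A$ is odd. The coefficients are $q_0=1$ and
\begin{equation}\label{qj}
q_j=1-n+f_2(j)-f_3(j)\qquad(1\leq j\leq N-1).
\end{equation}
Thus $q_1=1-n$ and $b_2=q_2+n-1$. Comparing coefficients in $p(t)H_A(t)=1$ gives
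\begin{equation}\label{h23}
h_2=n^2-b_2,\qquad h_3=n^3-2nb_2+q_2-q_3.
\end{equation}
Finally, $H_A(r)$ converges for real $0<r<1$, so $q(r)>0$ for these $r$.

\section{The rank of the relations of low degree}
In this section, $A$ is a $5$-dimensional AS-regular domain. We set $K:=d_2(F_2)$ and $K^{(j)}:=d_2(F_2^{\leq j})$. Since $F_\bullet\otimes_AQ$ is exact, $K$ has rank $n-1$.

\begin{defin}
For $j\geq1$, set $\de_j^+:=n-1-\rk K^{(j)}$, and define $\de_j^-$ in the same way from the resolution of the left module $k$. The \emph{$j$-th defect} of $A$ is
$$\de_j:=\max\{\de_j^+,\de_j^-\}.$$
For $2\leq j\leq N-2$, we set
$$\pi_j:=q_j+\de_j+\de_{N-j}.$$
\end{defin}
Note that $n-1=\de_1\geq\de_2\geq\cdots$, that $\de_j=0$ for $j\geq N-2$, and that $\pi_j=\pi_{N-j}$. Replacing $A$ by $A^{\rm op}$ exchanges $\de^+$ and $\de^-$ and preserves the other numerical data.

\begin{lem}\label{rank}
\begin{enumerate}[{\rm (1)}]
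\item For $1\leq j\leq N-1$, the restriction of $d_3$ to $F_3^{\leq j}$ has rank $f_3(j)-\de^-_{N-j}$.
\item For $2\leq j\leq N-2$, we have $\pi_j\geq0$ and $b_j\leq q_j+\de_{j-1}+\de_{N-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Over $Q$, the kernel of $d_3$ is the image of $d_4$, which has dimension $n-1$. Its intersection with $F_3^{\leq j}\otimes Q$ therefore has dimension
$$n-1-\rk(F_4\to F_3/F_3^{\leq j}).$$
By Lemma \ref{basic} (1), the dual of $F_4\to F_3/F_3^{\leq j}$ is the second differential of the left resolution, restricted to the generators of degree at most $l-j-1=N-j$. Hence the intersection has dimension $\de^-_{N-j}$.

(2) For $i=j$, and by minimality also for $i=j-1$, the module $d_3(F_3^{\leq j})$ lies in $F_2^{\leq i}\cap\ker d_2$. The latter has rank $f_2(i)-(n-1)+\de_i^+$. Both claims now follow from (1) and \eqref{qj}.
\end{proof}

A positive defect forces fast growth in low degrees.

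\begin{lem}\label{growth}
For $j\geq1$, we have $h_j\geq(1+\de_j)(h_{j-1}-1)+n$. In particular, $\GK A\geq3$, and if $\de_3\geq1$, then
\begin{equation}\label{deg3}
(2n-3)q_2+q_3\leq n(n-1)(n-3).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $\de_j=\de_j^+$. The module $M=F_1/K^{(j)}$ has rank $m=1+\de_j$, and $\dim M_j=h_j$. The image $U$ of $M_1$ in $W=M\otimes Q$ spans $W$ over $Q$. It has dimension $n$ over $k$, because the map $W\to Q$ induced by $d_1$ sends $U$ onto $A_1$.

Choose a complete flag $0=W_0\subset\dots\subset W_m=W$ of $Q$-subspaces spanned by elements of $U$. Let $U_i\neq0$ be the image of $U\cap W_i$ in $W_i/W_{i-1}\cong Q$. By Lemma \ref{hopf},
$$
h_j\geq\dim UA_{j-1}\geq\sum_{i=1}^m\dim U_iA_{j-1}\geq\sum_{i=1}^m(\dim U_i+h_{j-1}-1)=n+m(h_{j-1}-1).
$$
In particular $h_j>h_{j-1}$, so the odd number $\GK A$ is at least $3$. Substituting \eqref{h23} in $h_3\geq2(h_2-1)+n$ gives \eqref{deg3}.
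\end{proof}

The next proposition is the key to the classification. For a real number $r$, we write
$$R_s:=r+r^2+\dots+r^s.$$

\begin{prop}\label{GSrank}
For $1\leq s\leq N-3$ and $0<r<1$,
$$
\de_sR_s-1<\sum_{j=s+1}^{N-2}(q_j+\de_{N-j})r^j\leq\sum_{j=s+1}^{N-2}\pi_jr^j.
$$
\end{prop}
\begin{proof}
The second inequality is clear. For the first, we may assume that $\de_s=\de_s^+$. Set $\rho=n-1-\de_s$, and write $z(M)=H_M(r)/H_A(r)$ for a finitely generated module $M$. Then
\begin{equation}\label{split}
p(r)=1-nr+z(K^{(s)})+z(K/K^{(s)}).
\end{equation}
Since $K^{(s)}\subset A(-1)^n$ has rank $\rho$, some coordinate projection embeds it in $A(-1)^\rho$. Hence
\begin{equation}\label{early}
z(K^{(s)})\leq\rho r.
\end{equation}

Next, $K/K^{(s)}$ is the cokernel of $F_3\to G$, where $G=F_2/F_2^{\leq s}$ is free. Let $u_j$ be the rank of $F_3^{\leq j}\to G$, so that $u_s=0$. Proceeding by increasing degree, choose $u_j-u_{j-1}$ generators of $F_3$ of each degree $j$ so that all their images in $G\otimes Q$ are linearly independent. These images generate a free submodule of $G$. Therefore
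\begin{equation}\label{late}
z(K/K^{(s)})\leq\sum_{j>s}(b_j-u_j+u_{j-1})r^j=(1-r)\sum_{j>s}\bigl(f_2(j)-f_2(s)-u_j\bigr)r^j.
\end{equation}

For $j\geq N-1$, we have $F_2^{\leq j}=F_2$ and $F_3^{\leq j}=F_3$, so the coefficient of $r^j$ in the last sum is $\rk(K/K^{(s)})=\de_s$. Let $s<j\leq N-2$. The kernel of $d_3(F_3^{\leq j})\to G$ lies in $F_2^{\leq s}\cap\ker d_2$, which has rank $f_2(s)-\rho$. By Lemma \ref{rank} (1),
$$u_j\geq f_3(j)-\de_{N-j}-f_2(s)+\rho.$$
Using \eqref{qj}, we obtain
$$f_2(j)-f_2(s)-u_j\leq q_j+\de_{N-j}+\de_s.$$
Now \eqref{split}, \eqref{early} and \eqref{late} give
$$
0<p(r)\leq1-(1+\de_s)r+\de_sr^{s+1}+(1-r)\sum_{j=s+1}^{N-2}(q_j+\de_{N-j})r^j.
$$
Dividing by $1-r$ proves the claim.
\end{proof}

\section{Gelfand-Kirillov dimension three}
The results of this section hold in any dimension. They are needed only to remove the assumption $\GK A\geq4$ for coherent algebras.

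\begin{lem}\label{bounded}
Let $A$ be a finitely presented algebra. Let $M$ be a module such that $M_j=0$ for $j\ll0$ and $\dim M_j$ is bounded. If $\Hom_A(k,M)=\Ext^1_A(k,M)=0$, then $M=0$.
\end{lem}
\begin{proof}
Choose $D\geq2$ bounding the degrees of the relations of $A$. For $m\geq1$, the module $A_{\geq m}$ is generated in degree $m$ and has relations of degree at most $m+D-1$. Since $A/A_{\geq m}$ has finite length, the hypothesis gives $M\cong\Hom_A(A_{\geq m},M)$. For $W^{(j)}:=(M_{\geq j}/M_{\geq j+D})(j)$, it follows that
$$
\Hom_A(A_{\geq m}(m),W^{(j)})_0\cong\Hom_A(A_{\geq m}(m),M(j))_0\cong M_{j-m}.
$$

The modules $W^{(j)}$ have only finitely many dimension vectors. Let $X$ be the disjoint union, over these vectors, of the affine varieties of graded $A$-module structures on a fixed graded space with that dimension vector. The set
$$X_m:=\{W\in X\mid\Hom_A(A_{\geq m}(m),W)_0=0\}$$
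is open, since it is defined by the injectivity of a matrix whose entries are regular functions of $W$. As $X$ is a noetherian space, $\bigcup_mX_m=X_1\cup\dots\cup X_{m_0}$ for some $m_0$.

Every $W^{(j)}$ lies in this union because $M$ is bounded below. So among any $m_0$ consecutive components of $M$, one is zero. Thus $MA_{m_0}=0$, and $\Hom_A(k,M)=0$ forces $M=0$.
\end{proof}

\begin{thm}\label{notthree}
Let $A$ be a coherent AS-regular domain of dimension $d\geq4$. Then $\GK A\neq3$.
\end{thm}
\begin{proof}
Suppose that $p(t)=(1-t)^3g(t)$ with $g(1)\neq0$. Then $g(1)>0$. The coefficients of a series in $p(t)^{-1}\mathbb{Z}[t^{\pm1}]$ are eventually given by a quasi-polynomial. If they are eventually nonnegative and the pole at $1$ is at most simple, then they are bounded and eventually periodic.

By coherence, every finitely presented module $M$ has a finite resolution by finitely generated free modules. Hence $H_M\in p^{-1}\mathbb{Z}[t^{\pm1}]$, and $\Hom_A(k,M)$ is finite dimensional. If $H_M$ has a pole of order at most $2$ at $1$, then
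$$\mu(M):=g(1)\lim_{t\to1}(1-t)^2H_M(t)$$
is a nonnegative integer. It is additive on exact sequences, and $\mu(M)=0$ implies that $\dim M_j$ is bounded. For $0\neq x\in A_1$, set $P_x=A/xA$. Then $\mu(P_x)=1$, and $\Ext^i_A(k,P_x)=0$ for $i\leq2$.

\emph{Step 1. Every nonzero finitely generated submodule $M\subset P_x$ has $\mu(M)=1$.}
Suppose that $\mu(M)=0$. Let $M'/M$ be the sum of all finite dimensional submodules of $P_x/M$. Each nonzero homogeneous element of $M'/M$ has a nonzero multiple in the socle of $P_x/M$, which is finite dimensional. Hence $M'/M$ is finite dimensional, $\dim M'_j$ is bounded, and $\Hom_A(k,P_x/M')=0$. It follows that $\Hom_A(k,M')=\Ext^1_A(k,M')=0$, contrary to Lemma \ref{bounded}.

\emph{Step 2. There is $j\geq2$ with $\dim(P_x)_j\leq\dim(P_x)_{j-1}$.}
Set $c_j=\dim(P_x)_j-\dim(P_x)_{j-1}$ for $j\in\mathbb{Z}$. Then $\sum c_jt^j=1/((1-t)g(t))$. If $c_j>0$ for all $j\geq2$, then $(c_j)$ is eventually periodic. The sequence $(c_j)_{j\geq3-l}$ satisfies the linear recurrence of order $l-2$ given by $(1-t)g(t)$. This recurrence can be run backwards, so the sequence is periodic from $j=3-l$ on. Since $3-l\leq-1$ and $c_{-1}=0$, this is a contradiction.

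\emph{Step 3.}
Take $j$ as in Step 2. As $n\geq2$, Lemma \ref{hopf} gives $h_{j-1}>h_{j-2}$, so $(P_x)_{j-1}\neq0$. By the same lemma, there are nonzero $v\in(P_x)_{j-1}$ and $y\in A_1$ with $vy=0$. They define a nonzero map $P_y(1-j)\to P_x$. By Step 1, its image has $\mu=1$. Its kernel is then finitely generated with $\mu=0$, so it is zero by Step 1 applied to $P_y$. We obtain an exact sequence
$$0\to P_y(1-j)\to P_x\to C\to0$$
with $\mu(C)=0$ and $C_0=k$. The long exact sequence gives $\Hom_A(k,C)=\Ext^1_A(k,C)=0$, contrary to Lemma \ref{bounded}.
\end{proof}

\section{The list of Hilbert series}
Until Theorem \ref{main}, let $A$ be a $5$-dimensional AS-regular domain with $\GK A\geq4$. Then $(1-t)^4$ divides $q(t)$, so
\begin{equation}\label{moments}
\sum_{j=0}^Nq_jf(j)=0\quad\text{for every polynomial $f$ of degree at most $2$.}
\end{equation}
We set
$$e_j:=(j-2)(N-2-j).$$
This function of $j$ is concave, symmetric about $N/2$, and positive for $2<j<N-2$. Taking $f=1$ and $f=e$ in \eqref{moments}, we obtain
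\begin{equation}\label{two}
\sum_{j=2}^{N-2}q_j=2(n-2),\qquad\sum_{j=3}^{N-3}q_je_j=4-2(n-3)(N-3).
\end{equation}
If $\de_3=0$, then every term of the second sum is nonnegative by Lemma \ref{rank} (2). Our main task is therefore to prove that $\de_3=0$ when $n\geq3$ and $N\geq8$. We do so by taking linear combinations of the inequalities in Proposition \ref{GSrank}.

\begin{lem}\label{test}
Assume that $n\geq3$. Let $0<r<1$, let $a,\kappa\geq0$ satisfy $2a\leq\kappa(N-3)$, and set $\ga_j=a+\kappa e_j$. Let $\phi_3,\dots,\phi_{N-3}\geq0$, and set $\Phi_j=\sum_{3\leq s<j}\phi_s$. If
\begin{equation}\label{pair}
\Phi_jr^j+\Phi_{N-j}r^{N-j}\leq\ga_j\qquad(2\leq j\leq N/2),
\end{equation}
then
$$
\sum_{s\geq3,\ \de_s>0}\phi_s(\de_sR_s-1)\leq3a+2\kappa+\sum_{s\geq3}\de_s\ga_s.
$$
\end{lem}
\begin{proof}
Recall that $\pi_j=\pi_{N-j}\geq0$. By Proposition \ref{GSrank} and \eqref{pair}, the left hand side is at most
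$$\sum_{j=2}^{N-2}\pi_j\Phi_jr^j\leq\frac12\sum_{j=2}^{N-2}\pi_j\ga_j.$$
By \eqref{two}, the last expression equals
$$a(n-2+\de_2)+\kappa\bigl(2-(n-3)(N-3)\bigr)+\sum_{s\geq3}\de_s\ga_s.$$
Since $\de_2\leq n-1$, the first two terms add up to at most
$$3a+2\kappa+(n-3)\bigl(2a-\kappa(N-3)\bigr)\leq3a+2\kappa.\qedhere$$
\end{proof}

For $(a,\kappa)=(N-3,2)$, we write $\om_j$ for $\ga_j$. In this case $3a+2\kappa=3N-5$, and
\begin{gather*}
\om_2=N-3,\quad\om_3=3N-13,\quad\om_4=5N-27,\quad\om_5=7N-45,\\
\sum_{s=3}^{N-3}\om_s=\frac{(N-1)(N-3)(N-5)}{3}.
\end{gather*}

\begin{lem}\label{atmostone}
If $n\geq3$ and $N\geq8$, then $\de_3\leq1$.
\end{lem}
\begin{proof}
Take $r=3/5$ and $\ga_j=\om_j$. It suffices to find $\phi_s\geq0$ which satisfy \eqref{pair} and
\begin{equation}\label{pay}
\phi_3(2R_3-1)>2\om_3+3N-5,\qquad\phi_s(R_s-1)\geq\om_s\quad(s\geq4).
\end{equation}
Indeed, suppose that $\de_3\geq2$. Then \eqref{pay} gives $\phi_3(\de_3R_3-1)>\de_3\om_3+3N-5$, and $\phi_s(\de_sR_s-1)\geq\de_s\om_s$ whenever $s\geq4$ and $\de_s\geq1$. This contradicts Lemma \ref{test}.

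We have $R_3=1.176$, $R_4=1.3056$, $R_5=1.38336$ and $R_6=1.430016$. For $N=8,9$, the following choices satisfy \eqref{pair} and \eqref{pay}.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$N$&$\om_2,\dots,\om_{N-3}$&$\phi_3,\dots,\phi_{N-3}$&left side of \eqref{pair}, $j=2,3,4$\\ \hline
$8$&$5,11,13,11$&$31,43,29$&$<5,\ <6,\ <9$\\ \hline
$9$&$6,14,18,18,14$&$38,60,47,33$&$<5,\ <7,\ <13$\\ \hline
\end{tabular}
\end{center}

For $N\geq10$, take $\phi_3=\frac83\om_3$ and $\phi_s=\frac{10}3\om_s$ for $s\geq4$. Then \eqref{pay} holds, because $3N-5\leq\frac32\om_3$ and $R_4-1>\frac3{10}$. For $j=2$ in \eqref{pair}, we have
$$
\frac{\Phi_{N-2}r^{N-2}}{\om_2}\leq\frac{10}9(N-1)(N-5)r^{N-2}\leq50r^8<1,
$$
since the middle expression decreases in $N$. It follows that $\Phi_{N-3}r^{N-3}\leq\frac53\om_2\leq\om_3$, which is \eqref{pair} for $j=3$.

It remains to show that $\Phi_jr^j\leq\om_j/2$ for $4\leq j\leq N-4$. Put $i=j-4$. We claim that $\om_s\leq(1+i/10)\om_j$ for $s<j$. This is clear if $j\leq N/2$. Otherwise it follows from
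$$\om_s-\om_j\leq2(j-N/2)^2\leq i^2/2\quad\text{and}\quad\om_j\geq\om_4\geq5i.$$
Since $\phi_3\leq2\om_4\leq2\om_j$, we obtain
$$
\frac{\Phi_jr^j}{\om_j}\leq\Bigl(2+\frac{10i}3\Bigr)\Bigl(1+\frac i{10}\Bigr)r^{i+4}.
$$
For $i=0,1,2$, the right hand side is less than $0.26$, $0.46$, $0.49$ respectively, and it decreases for $i\geq2$.
\end{proof}

\begin{lem}\label{zero}
If $n\geq3$ and $N\geq8$, then $\de_3=0$.
\end{lem}
\begin{proof}
Suppose not. By Lemma \ref{atmostone}, there is $\sigma$ with $3\leq\sigma\leq N-3$ such that $\de_s=1$ for $3\leq s\leq\sigma$ and $\de_s=0$ for $s>\sigma$. We now take $r=2/3$, so that
$$
R_3-1=\tfrac{11}{27}>0.4,\qquad R_4-1=\tfrac{49}{81}>0.6,\qquad R_5-1=\tfrac{179}{243}>0.73.
$$
In cases (i)--(iii), we apply Lemma \ref{test} with $\phi_\sigma=1$ and $\phi_s=0$ for $s\neq\sigma$. We write $x_j$ for the left hand side of \eqref{pair}. Note that $r^j+r^{N-j}$ decreases in $j$ for $j\leq N/2$.

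\begin{enumerate}[{\rm (i)}]
\item $N\geq10$ and $\sigma=3$.
Take $a=0.04$ and $\kappa=1/(8(N-6))$. Then $2a\leq\kappa(N-3)$, and
\begin{gather*}
x_2\leq r^8<0.04=\ga_2,\qquad x_3\leq r^7<0.16<\ga_3,\\
x_j\leq r^4+r^6<0.29=\ga_4\leq\ga_j\quad(j\geq4).
\end{gather*}
Lemma \ref{test} gives
$$R_3-1\leq0.16+\frac{N-3}{8(N-6)}\leq0.16+\frac7{32}<0.4,$$
a contradiction.

\item $N\geq10$ and $\sigma=4$.
Take $a=0.04$ and $\kappa=0.08/(N-7)$. Then $2a\leq\kappa(N-3)$, and
\begin{gather*}
x_2\leq r^8<\ga_2,\qquad x_3,x_4\leq r^6<0.12<\ga_3\leq\ga_4,\\
x_j\leq2r^5<0.28=\ga_5\leq\ga_j\quad(j\geq5).
\end{gather*}
Lemma \ref{test} gives
$$R_4-1\leq0.2+0.08\cdot\frac{3N-15}{N-7}\leq0.6,$$
a contradiction.

\item $N\geq10$ and $\sigma\geq5$.
Set $B=3N-5+\sum_{s=3}^\sigma\om_s$, and take $\ga_j=0.73\,\om_j/B$. If \eqref{pair} holds, then Lemma \ref{test} gives $R_\sigma-1\leq0.73$, a contradiction. So we must check that $x_jB\leq0.73\,\om_j$ for $2\leq j\leq N/2$. We use the bounds $3N-5\leq\om_5$ and
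\begin{equation}\label{decay}
(2m-4)r^m\leq8r^6<0.73\qquad(m\geq6).
\end{equation}

If $j>\sigma$, then $B\leq(\sigma-1)\om_j$ and $x_j\leq2r^{\sigma+1}$, so \eqref{decay} applies with $m=\sigma+1$.

If $j\leq\sigma$, then $x_j\leq r^{N-j}$ and
$$B\leq B_N:=3N-5+\tfrac13(N-1)(N-3)(N-5).$$
Since $r^{N-j}$ is convex and $\om_j$ is concave in $j$, it is enough to check $r^{N-j}B_N\leq0.73\,\om_j$ at $j=2$ and $j=\lfloor N/2\rfloor$. At $j=2$, the quotient
$$\frac{B_N}{\om_2}=3+\frac4{N-3}+\frac{(N-1)(N-5)}3$$
grows by a factor of at most $4/3$ when $N$ increases by one. So it suffices to consider $N=10$, where $130r^8/7<0.725$. At $j=\lfloor N/2\rfloor$, we have $130r^5/25<0.69$ for $N=10$. For $N\geq11$, we use $B_N\leq(N-4)\om_j$ and \eqref{decay} with $m=\lceil N/2\rceil$.

\item $N=8$.
By Lemma \ref{rank} (2), $q_3,q_4\geq-2$. The equations \eqref{two} read
$$2q_2+2q_3+q_4=2n-4,\qquad3q_3+2q_4=17-5n.$$
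So $q_4$ is even and $n\leq5$, and the solutions $(n;q_2,q_3,q_4)$ are
$$(3;0,2,-2),\quad(3;1,-2,4),\quad(4;3,-1,0).$$
Each of them violates \eqref{deg3}.

\item $N=9$.
Again $q_3,q_4\geq-2$, and now
$$q_2+q_3+q_4=n-2,\qquad2q_3+3q_4=10-3n.$$
So $q_3\in\{-1,2\}$. The solutions $(3;0,2,-1)$, $(3;1,-1,1)$ and $(4;3,-1,0)$ violate \eqref{deg3}. The remaining solutions are
$$(4;2,2,-2),\quad(5;5,-1,-1),\quad(6;7,-1,-2).$$
They have $q_4<0$, so $\de_4=1$ by Lemma \ref{rank} (2). Since $\de_2\leq n-1$, Proposition \ref{GSrank} with $s=4$ gives
$$R_4-1<(q_4+1)r^5+(q_3+1)r^6+(q_2+n-1)r^7.$$
The right hand side equals $7.25r^7$, $9r^7$, $9.75r^7$ respectively. As $10r^7<0.6$, this is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{many}
If $n\geq3$, then $p(t)$ is one of
$$
(1-t)^5,\quad(1-t)^4(1-t^2),\quad(1-t)^3(1-t^2)^2,\quad(1-t)^3(1-t^2)(1-t^3).
$$
\end{prop}
\begin{proof}
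Suppose that $N\geq8$. By Lemmas \ref{zero} and \ref{rank} (2), $q_j\geq0$ for $3\leq j\leq N-3$. So \eqref{two} gives $n=3$ and $\sum_{j=3}^{N-3}q_je_j=4$. Each $j\neq N/2$ with $q_j>0$ contributes, together with $N-j$, at least $2e_3\geq6$. The central weight is $e_{N/2}=(N/2-2)^2$. Hence $N=8$ and $q_4=1$. But the first equation in \eqref{two} shows that $q_4$ is even. Therefore $N\leq7$.

For $N=4$ and $N=5$, the second sum in \eqref{two} is empty, so $n=5$ and $n=4$ respectively. For $N=6,7$, the equations \eqref{two} give
$$
(q_2,q_3)=\begin{cases}(4n-13,\,22-6n)&\text{if }N=6,\\(3n-9,\,7-2n)&\text{if }N=7.\end{cases}
$$
Suppose that $n\geq4$ in one of these two cases. Then $\pi_3\geq0$ gives $2\de_3\geq-q_3$, so $\de_2\geq\de_3\geq n-3\geq1$. Lemma \ref{growth} with $j=2$ and \eqref{h23} give $q_2\leq n-1$. Hence $n=4$, $q_2=3$ and $q_3\geq-2$, contrary to \eqref{deg3}. So $n=3$.

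Finally, write $q(t)=(1-t)^4g(t)$. Then $g$ is palindromic of degree $N-4\leq3$, and $g\equiv1+(5-n)t\pmod{t^2}$. For $N=4,5,6,7$, this forces
$$g=1,\quad1+t,\quad(1+t)^2,\quad(1+t)(1+t+t^2)$$
respectively.
\end{proof}

The case of two generators is due to Fl{\o}ystad-Vatne. We include a short proof in our notation.

\begin{prop}[{\cite[Section 5]{FV}}]\label{twogen}
If $n=2$, then $p(t)=(1-t)^2(1-t^2)(1-t^3)(1-t^c)$ with $c\in\{3,4,5\}$.
\end{prop}
\begin{proof}
Let $m\geq2$ be the least degree of a relation. Then $q_j=-1$ for $1\leq j<m$, and $\de_j=0$ for $j\geq m$. If $m>N/2$, then $q(1)=3-N\neq0$ by symmetry. So $N=2m+i$ with $i\geq0$. By Lemma \ref{rank} (2), $q_j\geq0$ for $m\leq j\leq N-m$. By \eqref{moments},
\begin{gather*}
\sum_{j=m}^{N-m}q_j=2m-4,\\
\sum_{j=m}^{N-m}q_j(j-m)(N-m-j)=2m(m+i)-2\sum_{u=1}^{m-1}u(u+i)=:S.
\end{gather*}
If $m=2$, then the first sum is zero while $S>0$. If $m\geq5$, then $S<0$. Both are impossible.

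If $m=4$, then $S=4(1-i)$, so $i\leq1$. The second sum is then zero, so $i=1$, $N=9$ and $q_4=q_5=2$. This gives $c=3$.

If $m=3$, then $S=8$, and the middle part of $q$ is $t^j+t^{N-j}$ with $j\leq N/2$ and $(j-3)(N-3-j)=4$. Thus $(N,j)=(10,5)$ or $(11,4)$, which gives $c=4$ or $c=5$.
\end{proof}

We can now prove Theorem \ref{intro}.

\begin{thm}\label{main}
\begin{enumerate}[{\rm (1)}]
\item Let $A$ be a $5$-dimensional AS-regular domain generated in degree $1$. If $A$ is coherent or $\GK A\geq4$, then $H_A(t)$ is in Table $1$.
\item Every series in Table $1$ is the Hilbert series of a $5$-dimensional noetherian AS-regular domain generated in degree $1$.
\end{enumerate}
\begin{center}
{\rm Table 1 (The Hilbert series in dimension five)}

\smallskip
\begin{tabular}{|c|c||c|}
\hline
$n$&$l$&$H_A(t)^{-1}$\\ \hline
$5$&$5$&$(1-t)^5$\\ \hline
$4$&$6$&$(1-t)^4(1-t^2)$\\ \hline
$3$&$7$&$(1-t)^3(1-t^2)^2$\\ \hline
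$3$&$8$&$(1-t)^3(1-t^2)(1-t^3)$\\ \hline
$2$&$10$&$(1-t)^2(1-t^2)(1-t^3)^2$\\ \hline
$2$&$11$&$(1-t)^2(1-t^2)(1-t^3)(1-t^4)$\\ \hline
$2$&$12$&$(1-t)^2(1-t^2)(1-t^3)(1-t^5)$\\ \hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
(1) If $A$ is coherent, then $\GK A\geq4$ by Lemma \ref{growth} and Theorem \ref{notthree}. So in both cases Propositions \ref{many} and \ref{twogen} apply.

(2) The first six series belong to enveloping algebras of $5$-dimensional graded Lie algebras generated in degree $1$ \cite[Theorem 2.1, Proposition 3.1]{FV}. The last series was first realized in \cite[Theorem 4.2]{FV}. The algebras with relations of degrees $3,4,7$ in \cite{ZL} are noetherian domains with this series.
\end{proof}

The degrees of the relations for $n=2$ are studied in \cite[Section 5]{FV}. For more generators, we obtain the following restrictions; compare \cite{El} for iterated Ore extensions.

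\begin{cor}\label{relations}
Let $A$ be as in Theorem {\rm\ref{main} (1)}.
\begin{enumerate}[{\rm (1)}]
\item If $n=5$, then $A$ is Koszul with ten quadratic relations.
\item If $n=4$, then $A$ is defined by five quadratic and at most four cubic relations.
\item If $n=3$, then the degrees of the minimal relations are $(2,3,3,3,3,3)$, $(2,2,3)$ or $(2,2,3,4)$.
\end{enumerate}
\end{cor}
\begin{proof}
Recall that $b_j=0$ for $j>l-3$, and that $b_j-b_{l-j}$ is the coefficient of $t^j$ in $p(t)$ for $2\leq j\leq l-2$. This gives (1). For $n=4$, it gives $b_2=5$. Here $h_2=11$, so $\de_2\leq1$ by Lemma \ref{growth}, and $b_3\leq2+2\de_2\leq4$ by Lemma \ref{rank} (2).

Let $n=3$ and $V=A_1$. The space $L\subset V\otimes V$ of quadratic relations has dimension at most $2$, and it contains no tensor of rank one. We claim that $(L\otimes V)\cap(V\otimes L)=0$. Suppose that $w\neq0$ lies in this intersection, and take minimal $U,U'\subset V$ with $w\in U\otimes V\otimes U'$. Contracting $w$ in the first factor gives a subspace of $L\cap(V\otimes U')$ of dimension $\dim U$. Contracting in the last factor gives a subspace of $L\cap(U\otimes V)$ of dimension $\dim U'$. Neither $U$ nor $U'$ can be a line, so both subspaces equal $L$. Then $L\subset U\otimes U'$ is a pencil of $2\times2$ matrices, which must contain one of rank one. This proves the claim.

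Thus $F_3$ has no generator of degree $3$, that is, $b_{l-3}=0$. If $l=7$, then $b_2=1$ and $b_3=5$. If $l=8$, then $b_2=2$, $b_3=1$ and $(q_2,q_3,q_4)=(0,1,1)$. In this case \eqref{deg3} fails, so $\de_3=0$, and Lemma \ref{rank} (2) gives $b_4\leq1$.
\end{proof}

\begin{rem}
Every AS-regular algebra is conjectured to be a noetherian domain, and we do not prove this. What the results above show is that a $5$-dimensional AS-regular algebra generated in degree $1$ whose Hilbert series is not in Table 1 would either have zero divisors, or be a non-coherent domain of Gelfand-Kirillov dimension $3$.
\end{rem}

\begin{thebibliography}{LPWZ}
\bibitem[AS]{AS} M. Artin and W. Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math. \textbf{66} (1987), 171--216.
\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.
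\bibitem[ATV2]{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.
\bibitem[El]{El} S. Elle, \emph{A classification of relation types of Ore extensions of dimension $5$}, arXiv:1512.03378.
\bibitem[FV]{FV} G. Fl{\o}ystad and J. E. Vatne, \emph{Artin-Schelter regular algebras of dimension five}, arXiv:0911.5129.
\bibitem[GS]{GS} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.
\bibitem[Ka]{Ka} A. Kabbaj, \emph{On GK dimension and generator bounds for a class of graded algebras}, arXiv:2501.11346.
\bibitem[LPWZ]{LPWZ} D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang, \emph{Regular algebras of dimension $4$ and their $A_\infty$-Ext-algebras}, Duke Math. J. \textbf{137} (2007), 537--584.
\bibitem[Ma]{Ma} M. Matsuno, \emph{A complete classification of $3$-dimensional quadratic AS-regular algebras of Type EC}, Canad. Math. Bull. \textbf{64} (2021), 123--141.
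\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.
\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.
\bibitem[ZL]{ZL} G.-S. Zhou and D.-M. Lu, \emph{Artin-Schelter regular algebras of dimension five with two generators}, arXiv:1303.1335.
\end{thebibliography}
\end{document}
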